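\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fgt}{\widehat{\mathfrak{g}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ord}{\mathcal{O}_{k}^{ord}(\mathfrak{g})}
\newcommand{\KL}{KL_k(\mathfrak{g})}
\newcommand{\Int}[3]{\mathcal{I}\binom{#1}{#2\;\,#3}}

\begin{document}

\begin{center}
{\Large\bf Ordinary modules at boundary admissible level:\\[4pt] a direct proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

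\begin{abstract}
Let $\fg$ be a basic classical Lie superalgebra other than $D(2|1;a)$ and let $k$ be a boundary admissible level. Li and Wang showed that the category $\Ord$ of ordinary $L_{\fgt}(k,0)$-modules is finite and semisimple, coincides with $\KL$, and is a ribbon fusion supercategory. We give a direct proof of their theorem. One Casimir computation, combined with spectral flow, shows that every grading-restricted generalized module is a finite direct sum of spectral flows of the vacuum module. These modules are invertible, so rigidity follows. The proof needs no prior classification of irreducible modules, no complete reducibility theorem for the category $\mathcal O$, no computation of self-extensions and no general rigidity criterion.
\end{abstract}

\section{Introduction}

The theory of Huang, Lepowsky and Zhang \cite{HLZ} puts a braided tensor structure on suitable categories of modules for a vertex operator algebra. Outside the rational and $C_2$-cofinite setting, semisimplicity and rigidity are separate problems, and simple affine vertex operator algebras $L_{\fgt}(k,0)$ at admissible level are a basic test case. For a simple Lie algebra $\fg$, Arakawa \cite{Ar16} established complete reducibility in the category $\mathcal O$. Creutzig, Huang and Yang \cite{CHY18} constructed the tensor structure on ordinary modules, and Creutzig \cite{C19} proved its rigidity in the simply laced case. Creutzig, Genra and Linshaw \cite{CGL} treated $osp(1|2\ell)$.

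Now let $\fg$ be any basic classical Lie superalgebra other than $D(2|1;a)$, and let $k$ be a boundary admissible level. Gorelik and Kac \cite{GK25} determined the irreducible highest weight $L_{\fgt}(k,0)$-modules and proved complete reducibility in the category $\mathcal O$. Li and Wang \cite{LWa} then found the ordinary ones among them, type by type. The main theorem of their second paper \cite{LWb} says that a Cartan subalgebra acts semisimply on every ordinary module, that the category $\Ord$ of ordinary modules is finite and semisimple, that it equals the category $\KL$ of finite-length generalized modules, and that it is a ribbon fusion supercategory with twist $e^{2\pi iL(0)}$. Their proof starts from the results of \cite{GK25,LWa}. It rules out Jordan blocks, first for the Cartan subalgebra and then for $L(0)$, by the theory of self-extensions in \cite{GK11}. Rigidity comes from a theorem of Etingof and Penneys \cite{EP}.

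In this paper we prove the same theorem without those four inputs. Put $\kappa=k+h^\vee$, so that $\kappa=h^\vee/u$ in the principal case. The maximal ideal of the universal affine vertex operator superalgebra begins in conformal weight $u$, with a $\fg$-module $W$. Let $E$ be a lowest conformal weight space of an $L_{\fgt}(k,0)$-module, and apply the modes of $W$ to $E$ inside the module induced from $E$. The first mode that does not vanish has some degree $n$ with $1\le n\le u$, and it produces singular vectors. The Sugawara formula then shows that $2n\kappa$ is a difference of Casimir eigenvalues. If the weights of $E$ are integral in a suitable sense, this forces $n=u$. But the mode of degree $u$ is injective on $W\otimes E$, and it follows that $\fg$ acts on $E$ by zero. Since $E$ is not assumed to be irreducible, this identifies the irreducible modules and excludes extensions in the same step. The integrality is automatic unless $\fg$ is of type I, and in type I it holds after a spectral flow. So every irreducible module is a spectral flow of the vacuum module. We also obtain the fusion rules.

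Apart from the list of boundary admissible levels and textbook facts, we quote three general results, none of which concerns admissible levels. They are the Kac--Kazhdan theorem on Verma modules, the existence of spectral flow, and the existence of the tensor structure on $C_1$-cofinite modules (Theorems \ref{thm:KK}, \ref{thm:flow} and \ref{thm:C1}).

Several ingredients of the argument are known. The relation in conformal weight $u$ is visible in the character formula of \cite{KW17}, and the maximal ideal is studied in \cite{GK25}; we prove the little that we need about it. Letting the modes of such relations act on induced modules is the method of annihilating fields \cite{MP99}. Our identity \eqref{eq:casimir} is the leading term of a Knizhnik--Zamolodchikov equation \cite{KZ84}. The use of vacuum-like vectors, and the principle that spectral flows of the vacuum are simple currents, are due to Haisheng Li \cite{L94,L97}. Spectral flow is used to compare blocks of a Kazhdan--Lusztig category in \cite{CN}, and to find simple currents for $sl(2|1)$ in \cite{MM}.

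Section 2 collects the arithmetic of boundary levels, locates the lowest component of the maximal ideal and recalls spectral flow. Section 3 contains the Casimir computation and the proof of semisimplicity. Section 4 treats the tensor structure.

\section{Preliminaries}

In this section we fix notation and prove three lemmas.

\subsection{Affine Lie superalgebra and boundary admissible levels}

Throughout, $\fg$ is a (simple) basic classical Lie superalgebra other than $D(2|1;a)$. Simple Lie algebras are allowed. Fix a Cartan subalgebra $\fh$ and the distinguished simple roots $\alpha_i$. We write $Q$ for the root lattice, $Q_{\bar0}$ for the sublattice spanned by the even roots, $\rho$ for the Weyl vector and $\theta$ for the highest root. The notation $\xi\le\eta$ means $\eta-\xi\in\sum_i\Z_{\ge0}\alpha_i$. The invariant form is scaled so that $h^\vee\ge0$ and the largest square length of a root is $2$. The Casimir element $C$ acts on a module of highest weight $\lambda$ by
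\[
c(\lambda)=(\lambda,\lambda+2\rho),
\]
and $c(\theta)=2h^\vee$.

Put $\kappa=k+h^\vee$. Boundary admissible levels exist only when $h^\vee\ne0$, and they form two families (\cite{GK25}; see also \cite[Section 2]{LWa}). We write out the coprimality conditions explicitly. By type $A$ we mean $\fg\cong sl(n|m)$ with $n>m\ge0$.
\begin{itemize}
\item[(P)] \emph{Principal levels.} Here $\kappa=h^\vee/u$, where $u$ is a positive integer prime to the numerator of $h^\vee$. Moreover $u$ is odd unless $\fg$ is of type $A$, and $3\nmid u$ if $\fg$ is $G_2$ or $G(3)$. (That $u$ is odd also for $osp(1|2)$ and $osp(3|2)$ is part of the list in \cite[Section 1]{GK25}.)
\item[(S)] \emph{Subprincipal levels.} Here $\fg=osp(1|2\ell)$ and $\kappa=(2\ell-1)/(2u)$, where $u$ is an even positive integer prime to $2\ell-1$.
\end{itemize}
From now on $k$ is one of these levels.

In case (P), set $\vartheta=\theta$ and let $A$ be the ring of rational numbers with denominator prime to $u$. In case (S), the roots are $\pm\varepsilon_i\pm\varepsilon_j$, $\pm2\varepsilon_i$ and $\pm\varepsilon_i$, with $(\varepsilon_i,\varepsilon_j)=\frac12\delta_{ij}$ and $\rho=\sum_i(\ell-i+\frac12)\varepsilon_i$. In this case set $A=\frac12\Z$, and let $\vartheta$ be the highest among the roots other than the $\pm2\varepsilon_i$. Thus $\vartheta=\varepsilon_1+\varepsilon_2$ if $\ell\ge2$, and $\vartheta=\varepsilon_1$ if $\ell=1$. In both (P) and (S),
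\begin{equation}\label{eq:theta}
c(\vartheta)=2u\kappa .
\end{equation}

If $\fg$ is of type I, let $z\in\fh$ be the element with $[z,a]=ja$ for $a\in\fg_j$, where $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ is the distinguished grading. It takes the value $1$ on the odd simple root $\alpha_{odd}$ and vanishes on the other simple roots. If $\fg$ is not of type I, set $z=0$, $\fg_0=\fg$ and $\fg_{\pm1}=0$. In every case $\fg_{\pm1}$ is purely odd.

Let $P$ be the group of all $\lambda\in\fh^*$ with $2(\lambda,\alpha)/(\alpha,\alpha)\in\Z$ for every even root $\alpha$. It contains the generalized weights of all finite-dimensional $\fg$-modules. Define a homomorphism $\chi:P\to\C/A$ by $\chi(\lambda)=(\lambda,\alpha_{odd})+A$ in type I, and by $\chi=0$ otherwise.

\begin{lem}\label{lem:arith}
{\rm(i)} For $n\in\Z$, we have $n\kappa\in A$ if and only if $u$ divides $n$.\\
{\rm(ii)} The group $A$ contains $(\xi,\eta)$ and $\frac12c(\xi)$ for all $\xi,\eta\in Q$, and it contains $\frac12(\alpha,\alpha)$ for all even roots $\alpha$. In particular $\chi(Q)=0$.\\
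{\rm(iii)} For $\lambda\in P$ and $\xi\in Q$, we have $(\lambda,\xi)+A=\xi(z)\chi(\lambda)$.
\end{lem}

\begin{proof}
(i) In case (P), $h^\vee\in\frac12\Z$ is a unit of $A$. In case (S), $2\ell-1$ is prime to $u$.

(ii) In type $A$ and in case (S), the claims about $(\xi,\eta)$ and $\frac12(\alpha,\alpha)$ can be read off from the roots. In the other cases these numbers lie in $\Z[\frac12]$, or in $\Z[\frac16]$ for $G_2$ and $G(3)$, and this ring is contained in $A$. It follows that $\frac12c:Q\to\C/A$ is additive. It is zero because $c(-\alpha_i)=0$ for all $i$.

(iii) By (ii), $(P,Q_{\bar0})\subseteq A$. This settles Lie algebras, and also type I, where $Q=Q_{\bar0}\oplus\Z\alpha_{odd}$. For type II in case (P), we have $2Q\subseteq Q_{\bar0}$ and $2$ is a unit of $A$. In case (S), $P=Q$.
\end{proof}

Let $\fgt=\fg[t,t^{-1}]\oplus\C K\oplus\C d$, and write $a(n)=a\otimes t^n$ and $\fgt_\pm=t^{\pm1}\fg[t^{\pm1}]$. The symbols $\delta$, $\Lambda_0$ and $\widehat\rho=\rho+h^\vee\Lambda_0$ have their usual meaning. The positive real roots are the $n\delta-\alpha$, where $\alpha$ is a root of $\fg$ and either $n>0$, or $n=0$ and $\alpha<0$. Let $M(\mu)$ be the Verma $\fgt$-module and $L(\mu)$ its irreducible quotient.

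We call $\mu\to\mu-m\gamma$ a \emph{step} if $\gamma$ is a positive real root, $\gamma/2$ is not a root, $m$ is a positive integer which is odd when $\gamma$ is odd, and
\[
2(\mu+\widehat\rho,\gamma)=m(\gamma,\gamma).
\]
The next theorem is the standard consequence of the Shapovalov determinant formula. It is due to Kac and Kazhdan \cite{KK79} for Lie algebras. For superalgebras see \cite{GK07} for the determinant, and also \cite{GK25,G26}. It holds for any choice of positive roots of $\fg$.

\begin{thm}\label{thm:KK}
Let $\mu$ be a weight of level different from $-h^\vee$.\\
{\rm(i)} If $\mu\to\mu-\gamma$ is a step with $m=1$, then $[M(\mu):L(\mu-\gamma)]\ne0$.\\
{\rm(ii)} If $[M(\mu):L(\nu)]\ne0$, then $\nu$ is reached from $\mu$ by finitely many steps.
\end{thm}

\subsection{The maximal ideal and modules for $L_{\fgt}(k,0)$}

Let $V^k$ be the universal affine vertex operator superalgebra. Let $J=\bigoplus_{n\ge1}J_n$ be its maximal ideal, graded by conformal weight, and put $V=V^k/J=L_{\fgt}(k,0)$. We write $Y(w,x)=\sum_jw_jx^{-j-1}$. In any weak $V^k$-module the Sugawara formula gives
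\begin{equation}\label{eq:sug}
2\kappa L(0)v=Cv\qquad\text{whenever }\fgt_+v=0 .
\end{equation}

\begin{lem}\label{lem:W}
The $\fg$-module $W=J_u$ is non-zero and $\fgt_+W=0$. Every weight $\xi$ of $W$ satisfies $\xi(z)\in\{0,\pm1\}$.
\end{lem}

\begin{proof}
Consider a step with $\gamma=n\delta-\alpha$ that starts in $k\Lambda_0+\xi+\Z\delta$, where $\xi\in Q$. Its defining equation reads
\[
n\kappa=(\xi,\alpha)+\tfrac12c(\alpha)+\tfrac{m-1}{2}(\alpha,\alpha).
\]
By Lemma \ref{lem:arith} the right side lies in $A$, so $u$ divides $n$. Suppose that a sequence of such steps lowers the coefficient of $\delta$ by $N$, where $1\le N\le u$. Then exactly one step has $n\ne0$, and that step has $n=N=u$ and $m=1$. It also has $\alpha\le\vartheta$, because in case (S) each $u\delta\pm2\varepsilon_i$ is twice a root. The other steps subtract positive roots of $\fg$. So for $\xi,\eta\in Q$ and $1\le N\le u$, Theorem \ref{thm:KK}(ii) gives
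\begin{equation}\label{eq:link}
[M(k\Lambda_0+\xi):L(k\Lambda_0+\eta-N\delta)]\ne0\quad\Longrightarrow\quad N=u\ \text{ and }\ \eta\le\xi+\vartheta .
\end{equation}

Put $\beta=u\delta-\vartheta$. Then $\beta/2$ is not a root, since either $u$ is odd or $\vartheta/2$ is not a root. By \eqref{eq:theta}, $k\Lambda_0\to k\Lambda_0-\beta$ is a step, so $L(k\Lambda_0-\beta)$ occurs in $M(k\Lambda_0)$. By \eqref{eq:link} it occurs in no $M(k\Lambda_0-\alpha_i)$. The kernel of $M(k\Lambda_0)\to V^k$ is a sum of quotients of the latter modules. Hence $L(k\Lambda_0-\beta)$ occurs in $V^k$, and therefore in $J$. Thus $J_u\ne0$.

Let $N\le u$ be minimal with $J_N\neq0$, so that $\fgt_+J_N=0$. If $\eta$ is the highest weight of a composition factor of the $\fg$-module $J_N$, then $L(k\Lambda_0+\eta-N\delta)$ is a subquotient of $V^k$. By \eqref{eq:link}, $N=u$ and $\eta\le\vartheta$. So every weight $\xi$ of $W$ satisfies $\xi(z)\le\vartheta(z)\le1$. The same argument with the opposite positive roots of $\fg$ gives $\xi(z)\ge-1$.
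\end{proof}

\begin{defi}
A \emph{generalized $V$-module} is a weak module $M=\bigoplus_{h\in\C}M_{[h]}$, where $M_{[h]}$ is the generalized $h$-eigenspace of $L(0)$. It is \emph{grading-restricted} if, for each $h$, $\dim M_{[h]}<\infty$ and $M_{[h-n]}=0$ for all large integers $n$. It is \emph{ordinary} if in addition $L(0)$ is semisimple. A \emph{lowest space} of $M$ is a non-zero $M_{[h]}$ with $M_{[h-n]}=0$ for all $n\ge1$.
\end{defi}

All modules are $\Z/2\Z$-graded and $\Hom$ denotes the superspace of all homomorphisms. A \emph{copy} of $M$ is a module isomorphic to $M$ or to its parity reversal.

Let $M$ be a grading-restricted generalized $V$-module. Each $M_{[h]}$ is a finite-dimensional $\fg$-module, so $M$ is a direct sum of generalized $\fh$-weight spaces with weights in $P$. For $s\in\C/A$, let $M^s$ be the sum of those whose weight $\lambda$ has $\chi(\lambda)=s$. Since $\chi(Q)=0$, each $M^s$ is a submodule, and $M=\bigoplus_sM^s$. We say that $M$ has \emph{charge} $s$ if $M=M^s$. Outside type I every module has charge $0$.

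We next recall spectral flow along $z$. It is defined by Li's operator $\Delta(pz,x)$, which makes sense because $z(0)$ is semisimple on $V$ with integer eigenvalues.

\begin{thm}[\cite{L97}; see \cite{S16} for superalgebras]\label{thm:flow}
Let $M$ be a weak $V$-module and let $p\in\Z$. There is a weak $V$-module $\sigma^pM$ on the same superspace, on which $a(n)$, for $a\in\fg_j$, and $L(0)$ act respectively by the operators
\[
a(n+pj)+pk(z,a)\delta_{n,0}\qquad\text{and}\qquad L(0)+pz(0)+\tfrac12p^2k(z,z)
\]
of $M$.
\end{thm}

These formulas show that $\sigma^p\sigma^q=\sigma^{p+q}$, and that $M$ and $\sigma^pM$ have the same submodules and the same endomorphisms.

\begin{lem}\label{lem:flow}
Let $\fg$ be of type I, and let $M$ be a finitely generated grading-restricted generalized $V$-module of charge $s$. Then $\sigma^pM$ is a grading-restricted generalized module of charge $s+p\kappa$.
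\end{lem}

\begin{proof}
We have $M=U(\fgt_-)F$, where $F$ is a sum of finitely many spaces $M_{[h]}$. The finite-dimensional space $F$ is stable under $T=L(0)+pz(0)$. For $a\in\fg_j$, the element $a(-n)$ has $T$-degree $n+pj$. In a homogeneous basis of $\fgt_-$, only finitely many elements have $T$-degree below a given bound. Those of $T$-degree at most $0$ have $j\ne0$, so they are odd and occur at most once in a PBW monomial. Hence only finitely many PBW monomials have $T$-degree below a given bound, which proves the first claim.

Spectral flow adds $pk(z,\cdot)$ to every weight, so it adds $pk\,\alpha_{odd}(z)=pk$ to the charge. Finally $k\equiv\kappa$ modulo $A$, because $h^\vee\in\Z$ in type I.
\end{proof}

\section{Finite semisimple category $\Ord$}

In this section we determine all grading-restricted generalized $V$-modules. For a $\fg$-module $E$, let $\widehat E\cong U(\fgt_-)\otimes E$ be the induced module, where $\fgt_+$ acts on $E$ by zero and $K$ acts by $k$. It is a weak $V^k$-module, graded by the non-negative integers with $E$ in degree $0$.

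\begin{lem}\label{lem:inj}
The map $V^k\otimes E\to\widehat E$, $w\otimes v\mapsto w_{-1}v$, is injective.
\end{lem}

\begin{proof}
Filter both sides by the PBW filtration of $U(\fgt_-)$. Let $w=a_1(-n_1)\cdots a_m(-n_m)\mathbf 1$ with all $n_i\ge1$. Then $Y(w,x)$ is the normally ordered product of the fields $\partial_x^{n_i-1}a_i(x)/(n_i-1)!$. The modes $a(n)$ with $n\ge0$ preserve the filtration of $\widehat E$. So, modulo terms of filtration degree less than $m$, only the negative modes contribute to $Y(w,x)v$. These come with non-negative powers of $x$, and their contribution to the constant term is $a_1(-n_1)\cdots a_m(-n_m)v$. The associated graded map is therefore the identity of $S(\fgt_-)\otimes E$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop:key}
Let $M$ be a grading-restricted generalized $V$-module of charge $s$, and let $E$ be a lowest space of $M$. Then $s=p\kappa+A$ for some $p\in\Z$. If $s=0$, then $\fg E=0$.
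\end{prop}

\begin{proof}
For $n\in\Z$ define
\[
\phi_n:W\otimes E\longrightarrow\widehat E,\qquad \phi_n(w\otimes v)=w_{u-1-n}\,v .
\]
The image of $\phi_n$ lies in degree $n$, so $\phi_n=0$ for $n<0$. Also $\phi_0=0$, because the natural map $\widehat E\to M$ is injective on $E$ and $J$ acts on $M$ by zero. On the other hand, $\phi_u$ is injective by Lemma \ref{lem:inj}. Let $n$ be the least integer with $\phi_n\ne0$. Then $1\le n\le u$.

Since $\fgt_+W=0$, the commutator formula gives $[a(m),w_j]=(a(0)w)_{m+j}$ for $a\in\fg$ and $w\in W$. For $m=0$ this says that $\phi_n$ is a homomorphism of $\fg$-modules. For $m>0$ it gives
\[
a(m)\phi_n(w\otimes v)=\phi_{n-m}(a(0)w\otimes v)=0 .
\]
Thus \eqref{eq:sug} applies both to $E$ and to the image of $\phi_n$. The relation $[L(0),w_{u-1-n}]=n\,w_{u-1-n}$ now becomes
\begin{equation}\label{eq:casimir}
\phi_n\circ(D-2n\kappa)=0,\qquad\text{where }D=C_{W\otimes E}-1\otimes C_E .
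\end{equation}
Here a subscript indicates the module on which $C$ acts. There are two cases.

\emph{Suppose that $n=u$.} Then $\phi_n$ is injective, so $D=2u\kappa$. We have $D=C_W\otimes1+2\Omega$, where $\Omega=\sum_ia_i\otimes b_i$ is the Casimir tensor and $\{a_i\}$, $\{b_i\}$ are homogeneous bases of $\fg$. By \eqref{eq:sug}, $C_W=2u\kappa$. Hence $\Omega$ acts on $W\otimes E$ by zero. Since $C_W\ne0$ and $\fg$ is simple, $W$ is a faithful $\fg$-module. So the $a_i$ act on $W$ by linearly independent operators, and every $b_i$ must act on $E$ by zero. Thus $\fg E=0$, and $s=\chi(0)=0$.

\emph{Suppose that $n<u$.} Since $\phi_n\ne0$, \eqref{eq:casimir} shows that $2n\kappa$ is an eigenvalue of $D$. It is then an eigenvalue of $D$ on $W\otimes E_1$ for some composition factor $E_1$ of $E$. Let $\lambda$ be the highest weight of $E_1$. The tensor product of $W$ with the Verma $\fg$-module of highest weight $\lambda$ has a finite filtration by Verma modules of highest weights $\lambda+\xi$, where $\xi$ runs over the weights of $W$. So for one such $\xi$,
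\[
n\kappa=\tfrac12\big(c(\lambda+\xi)-c(\lambda)\big)=(\lambda,\xi)+\tfrac12c(\xi).
\]
By Lemma \ref{lem:arith}(ii) and (iii), $n\kappa+A=\xi(z)s$. The left side is non-zero by Lemma \ref{lem:arith}(i), and $\xi(z)\in\{0,\pm1\}$ by Lemma \ref{lem:W}. Hence $s=\pm n\kappa+A\ne0$.

In both cases $s$ has the required form, and $s=0$ occurs only in the first.
\end{proof}

\begin{prop}\label{prop:zero}
A grading-restricted generalized $V$-module $M$ of charge $0$ is a direct sum of copies of $V$.
\end{prop}

\begin{proof}
If $M\neq0$, it has a lowest space. By Proposition \ref{prop:key} this space is killed by $\fg[t]$, and by \eqref{eq:sug} it is $M_{[0]}$. A non-zero homogeneous vector $v\in M_{[0]}$ therefore defines a $V^k$-module homomorphism $V^k\to M$ with $\mathbf 1\mapsto v$. It sends a homogeneous $w$ to $\pm w_{-1}v$, so it kills $J$. Thus $v$ generates a copy of $V$.

Let $N$ be the submodule generated by $M_{[0]}$. Then $M/N$ has charge $0$ and $(M/N)_{[0]}=0$, so $M/N=0$ by the previous paragraph. Hence $M$ is a sum, and so a direct sum, of copies of the irreducible module $V$.
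\end{proof}

Set $r=u$ if $\fg$ is of type I, and $r=1$ otherwise. For $0\le p<r$ put $L_p=\sigma^pV$. The module $L_p$ is irreducible and $\End(L_p)=\End(V)=\C\,\mathrm{id}$. Since $L(0)$ and $\fh$ act semisimply on $V$, they do so on $L_p$. By Lemma \ref{lem:flow}, $L_p$ is ordinary of charge $p\kappa+A$. These $r$ charges are distinct by Lemma \ref{lem:arith}(i).

\begin{thm}\label{thm:ss}
Let $\fg\neq D(2|1;a)$ be a basic classical Lie superalgebra and let $k$ be a boundary admissible level. Every grading-restricted generalized $L_{\fgt}(k,0)$-module is a finite direct sum of copies of $L_0,\dots,L_{r-1}$. In particular such a module is ordinary, $\fh$ acts on it semisimply, and the category $\Ord$ is finite and semisimple.
\end{thm}

\begin{proof}
First let $M$ be non-zero, finitely generated and of a single charge. By Proposition \ref{prop:key}, this charge is $p\kappa+A$ with $0\le p<r$. By Lemma \ref{lem:flow} (needed only if $p\neq0$) and Proposition \ref{prop:zero}, $\sigma^{-p}M$ is a direct sum of copies of $V$. So $M$ is a direct sum of copies of $L_p$.

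An arbitrary $M$ is the sum of its submodules of this kind, hence a direct sum of copies of the $L_p$. If $h_p$ is the lowest conformal weight of $L_p$, the number of summands is at most $\sum_p\dim M_{[h_p]}<\infty$.

Thus $\Ord$ is semisimple with finitely many simple objects. Every object is projective and has finite length, and all morphism spaces are finite-dimensional. So $\Ord$ is finite in the sense of \cite{EGNO}.
\end{proof}

\begin{rem}
For principal $k$, Theorem \ref{thm:ss} recovers the number of irreducible ordinary modules found in \cite{LWa}. In type I, the module denoted $L(\widehat\lambda_p)$ in \cite{LWb} has charge $-p\kappa+A$, so it is a copy of $\sigma^{-p}V$.
\end{rem}

\section{Rigid braided tensor supercategory $\Ord$}

In this section we deduce the remaining assertions from Theorem \ref{thm:ss}.

\subsection{Braided tensor supercategory}

The objects of $\KL$ are the generalized $V$-modules that have a finite filtration with irreducible ordinary quotients. A module $M$ is \emph{$C_1$-cofinite} if the vectors $w_{-1}v$, with $v\in M$ and $w\in V$ of positive conformal weight, span a subspace of finite codimension. We write $M'$ for the contragredient of $M$.

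\begin{thm}[{\cite[Theorem 2.25]{CMOY}}]\label{thm:C1}
If the category of $C_1$-cofinite grading-restricted generalized modules for a vertex operator superalgebra is closed under contragredients, then it carries the braided tensor structure of \cite{HLZ}.
\end{thm}

We use the following standard features of this structure \cite{HLZ,CKM}. The unit object is $V$ and the structure morphisms are even. The superspace $\Hom(M_1\boxtimes M_2,M_3)$ is naturally isomorphic to the superspace $\Int{M_3}{M_1}{M_2}$ of intertwining operators. The module $M_1\boxtimes M_2$ is spanned by the coefficients of the intertwining operator that corresponds to its identity map. Since $V$ is $\Z$-graded, $e^{2\pi iL(0)}$ is a twist.

\begin{thm}\label{thm:braided}
Under the hypotheses of Theorem \ref{thm:ss}, $\Ord=\KL$, and this category is a braided tensor supercategory with twist $e^{2\pi iL(0)}$.
\end{thm}

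\begin{proof}
Objects of $\KL$ are grading-restricted, so the equality follows from Theorem \ref{thm:ss}. If $E$ is the lowest space of an irreducible ordinary module $L$, then $L=U(\fgt_-)E=E+\fgt_-L$. Since $a(-n)=(a(-n)\mathbf 1)_{-1}$ for $n\geq1$, the module $L$ is $C_1$-cofinite. By Theorem \ref{thm:ss}, $\Ord$ is therefore exactly the category of $C_1$-cofinite grading-restricted generalized modules. Contragredients of ordinary modules are ordinary, so Theorem \ref{thm:C1} applies.
\end{proof}

\subsection{Rigidity}

\begin{prop}\label{prop:inv}
For every irreducible ordinary $V$-module $L$ there is an even isomorphism $L\boxtimes L'\cong V$. Moreover $L_p\boxtimes L_q$ is a copy of $L_{p+q}$, where the index is taken modulo $r$.
\end{prop}

\begin{proof}
For $a\in\fh$, an intertwining operator $\mathcal Y$ satisfies
\[
a(0)\mathcal Y(v_1,x)v_2=\mathcal Y(a(0)v_1,x)v_2+\mathcal Y(v_1,x)a(0)v_2 .
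\]
Hence charges add under $\boxtimes$. The weights of $L'$ are the negatives of those of $L$. So $L\boxtimes L'$ has charge $0$, and by Proposition \ref{prop:zero} it is a direct sum of copies of $V$. The same proposition gives an even isomorphism $V'\cong V$, since $(V')_{[0]}$ is even and one-dimensional. Taking adjoints of intertwining operators \cite[Section 5.5]{FHL}, we obtain isomorphisms of superspaces
\[
\Hom(L\boxtimes L',V)\cong\Int{V}{L}{L'}\cong\Int{L''}{L}{V'}\cong\Hom(L\boxtimes V,L)\cong\End(L)=\C\,\mathrm{id}.
\]
So $L\boxtimes L'$ has exactly one summand, and that summand has the parity of $V$.

By the braiding, also $L'\boxtimes L\cong V$, so $L\boxtimes-$ is an equivalence. Therefore $L_p\boxtimes L_q$ is irreducible. Its charge is $(p+q)\kappa+A$, which identifies it by Theorem \ref{thm:ss}.
\end{proof}

\begin{thm}\label{thm:ribbon}
Let $\fg\neq D(2|1;a)$ be a basic classical Lie superalgebra and let $k$ be a boundary admissible level. Then $\Ord=\KL$ is rigid and $e^{2\pi iL(0)}$ is a ribbon twist. Hence $\Ord$ is a ribbon fusion supercategory.
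\end{thm}

\begin{proof}
We work in the underlying braided tensor category of even morphisms. In any monoidal category, an object with a two-sided tensor inverse is rigid and has that inverse as its dual. This is the usual fact that an equivalence can be made into an adjoint equivalence. By Proposition \ref{prop:inv}, every irreducible module $L$ is thus rigid with dual $L'$. Finite direct sums of rigid objects are rigid, so $\Ord$ is rigid by Theorem \ref{thm:ss}.

The modules $L$ and $L'$ have the same conformal weights, so $e^{2\pi iL(0)}$ acts on them by the same scalar. The twist is therefore compatible with duals on irreducible objects, and by semisimplicity on all objects. Together with Theorems \ref{thm:ss} and \ref{thm:braided}, this completes the proof.
\end{proof}

\end{document}
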